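\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\bsig}{{\bm\sigma}}
\newcommand{\btau}{{\bm\tau}}
\newcommand{\bb}{{\bm b}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The cumulant Weingarten functions of the tensor HCIZ integral:\\ sharp asymptotics, uniformly in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collins, Gurau and Lionni found the large $N$ leading term of the cumulant Weingarten functions, at fixed degree $n$ and fixed number $D$ of tensor factors. We bound the ratio of these functions to their leading terms for all $D$ and all $n\le N$. The ratio tends to one uniformly if and only if $Dn^3=o(N^2)$. We find the optimal constant in this regime, and the exponential growth rate of the largest ratio when $n\gg N^{2/3}$. When the number of orbits is bounded, we also decide for which individual permutations the leading term is valid. The proofs use a recursion with positive coefficients for monotone Hurwitz numbers of arbitrary profile, and a representation of the genus zero numbers by weighted trees.
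\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The problem.}
Let $U$ be a tensor product of $D$ independent Haar unitary matrices of size $N$. The logarithm of the tensor HCIZ integral $\mathbb E[\exp(t\,\mathrm{Tr}(AUBU^*))]$ generates the cumulants of $\mathrm{Tr}(AUBU^*)$. The $n$-th cumulant is a combination of trace invariants of $A$ and $B$. Its coefficients are the \emph{cumulant Weingarten functions} $W_C^{(N)}[\bsig,\btau]$, indexed by two $D$-tuples of permutations of $n$ elements. The main theorem of Collins, Gurau and Lionni \cite[Thm.~4.1]{CGL} gives an explicit exponent $\ell$ and an explicit positive integer $p_C[\bsig,\btau;\ell]$ such that
\begin{equation}\label{eq:intro}
W_C^{(N)}[\bsig,\btau]=(-1)^\ell\,p_C[\bsig,\btau;\ell]\,N^{-nD-\ell}\cdot R\;,\qquad R=1+O(N^{-2})\;.
\end{equation}
The constant in the error depends on $n$ and $D$ in an unspecified way. We determine the size of $R$ when these parameters are free to grow with $N$. In particular we prove
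\begin{equation}\label{eq:intro2}
1\le R\le \frac1{1-DK_n/N^2}\;,\quad K_n=\frac{n(n-1)(7n-8)}{12}\;,
\qquad\text{and}\qquad R\le \exp\Bigl(\frac{7Dn^3}{4N^2}\Bigr)\;.
\end{equation}
The first bound holds whenever $DK_n<N^2$, and for every $D$ and every even $n$ the constant $K_n$ is the smallest possible. The second holds for all $N\ge n$. We refine it to a bound whose logarithm is asymptotically exact when $n\gg N^{2/3}$.

\paragraph{Motivations.}
Moment methods use Weingarten calculus in degrees that grow with the dimension, and an estimate at fixed $n$ is of no help there. Uniform estimates are known for the ordinary Weingarten function, which is the case where $D=1$ and the two permutations act transitively. Collins and Matsumoto \cite{CM} proved $R\le(1-6n^{7/2}/N^2)^{-1}$ for $N>\sqrt6\,n^{7/4}$. Nissim \cite{Nis} reached the optimal range $n=o(N^{2/3})$, with a bound $(1-Cn^3/N^2)^{-1}$ for a large absolute constant $C$. (We quote this last result from memory, and do not use it.) In this special case, \eqref{eq:intro2} gives the best constant, $C=7/12$, and extends the relative estimate to all $n\le N$.

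Relative bounds on moments do not pass directly to cumulants, because the alternating sum that defines $W_C^{(N)}$ cancels many orders in $1/N$. The recent treatment of cumulant Weingarten functions by Buc-d'Alch\'e and Lionni \cite{BL} is at fixed degree. Uniform relative estimates for centered moments of permutation matrices were obtained in \cite{CCN}. We know of no earlier uniform version of \eqref{eq:intro} for non-transitive permutations, even for $D=1$.

A second motivation is enumerative. The coefficients of $W_C^{(N)}$ generalize monotone Hurwitz numbers. For a single cycle these numbers satisfy a linear recursion due to Chaudhuri and Do \cite{CD}, from which Barazer and Louf \cite{BaL} derived high genus asymptotics. We extend that recursion to all profiles. It follows that in every genus, the ratio of a monotone single Hurwitz number to its genus zero value is largest for the full cycle.

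\paragraph{Final comments.}
\begin{description}
\item{\emph{Borrowed ideas.}} Obtaining a quadratic recursion from the KP equation and linear constraints is the method of \cite{GJ,CC,KZ}. Our recursion is a discrete counterpart of the Liu--Xu recursion for intersection numbers \cite{LX}. Comparing connected graphs with trees is in the spirit of Penrose's inequality \cite{Pen}.
\item{\emph{What is not settled.}} In the window $n\asymp N^{2/3}$ we determine the largest value of $\log R$ only up to a constant factor. Our criterion for individual permutations is necessary and sufficient only when the number of orbits is bounded.
\end{description}

\paragraph{Plan of the paper.}
Sec.~\ref{sec:pre} collects the notations and the results that we quote. The recursion is proved in Sec.~\ref{sec:hur}. Our main result, Thm.~\ref{thm:main}, is stated and proved in Sec.~\ref{sec:main}.

\section{Prerequisites}\label{sec:pre}

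\subsection{Notations}

For $\nu\in S_n$, let $\#(\nu)$ be its number of cycles and $\|\nu\|=n-\#(\nu)$. For two power series in $x$, we write $f\preceq g$ if every coefficient of $f$ is at most the corresponding coefficient of $g$. We set
\[
T_n(x)=\prod_{j=1}^{n-1}\frac1{1-j^2x}\;,\qquad v(n)=\sum_{j=1}^{n-1}j^2=\frac{n(n-1)(2n-1)}6\;.
\]
Comparing the factors one by one shows that
\begin{equation}\label{eq:TT}
T_b\,T_{b'}\preceq T_{b+b'-1}\preceq T_{b+b'}\;.
\end{equation}
The rising factorial is $m^{\overline d}=m(m+1)\cdots(m+d-1)$. The content $\ct(\square)$ of a box in a Young diagram is its column index minus its row index.

\subsection{Monotone factorizations}

A sequence of transpositions $(s_1\,t_1),\dots,(s_l\,t_l)$ with $s_i<t_i$ is \emph{monotone} if $t_1\le\dots\le t_l$. Let $p(\nu;l)$ count those of length $l$ with product $\nu\in S_n$. For $N\ge n$, the Weingarten function $W^{(N)}$ satisfies \cite{MN}
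\begin{equation}\label{eq:jucys}
(-1)^{\|\nu\|}W^{(N)}(\nu)=\sum_{l\ge0}p(\nu;l)N^{-n-l}
=\frac1{n!}\sum_{\lambda\vdash n}\frac{\chi^\lambda(\mathrm{id})\,\chi^\lambda(\nu)}{\prod_{\square\in\lambda}(N-\ct(\square))}\;.
\end{equation}

Suppose that $\nu$ has cycle lengths $a=(a_1,\dots,a_k)$. A monotone factorization of $\nu$ that generates a transitive group has length $n+k-2+2g$ for some $g\ge0$. The number $h_g(a)$ of such factorizations depends only on $a$. Multiplied by the size of the conjugacy class of $\nu$, it is the monotone single Hurwitz number of genus $g$. We write
\[
H_a(x)=\sum_{g\ge0}h_g(a)x^g\;,\qquad \widehat H_a=H_a/h_0(a)\;.
\]
In genus zero one has \cite{Col,GGN}
\begin{equation}\label{eq:h0}
h_0(a)=\frac{(2n+k-3)!}{(2n)!}\prod_{i=1}^k 2a_i(2a_i-1)\,\mathrm{Cat}_{a_i-1}\;,
\end{equation}
where $\mathrm{Cat}_m$ is the Catalan number.

Any monotone sequence restricts to a transitive monotone sequence on each orbit of the group that it generates. It can be rebuilt uniquely from these restrictions, since transpositions in different orbits have different maxima.

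\subsection{The cumulant Weingarten functions}\label{sub:cum}

Fix $\bsig,\btau\in S_n^D$ and put $\nu_c=\sigma_c\tau_c^{-1}$ for each \emph{color} $c\in\{1,\dots,D\}$. Let $\Pi$ be the partition of $\{1,\dots,n\}$ into the orbits of the group generated by all the $\sigma_c$ and $\tau_c$, and let $q=|\Pi|$. By definition,
\[
W_C^{(N)}[\bsig,\btau]=\sum_{\Pi'\ge\Pi}(-1)^{|\Pi'|-1}(|\Pi'|-1)!\prod_{O\in\Pi'}\prod_{c=1}^DW^{(N)}(\nu_{c|O})\;,
\]
where the sum is over the set partitions coarser than $\Pi$.

Let $\cV$ be the disjoint union of the sets of cycles of $\nu_1,\dots,\nu_D$. Each $i\in\cV$ has a color and a length $a_i$, and lies in one orbit. A \emph{grouping} is a partition $\pi$ of $\cV$ into monochromatic blocks. For $B\subset\cV$, put $a_B=(a_i)_{i\in B}$ and $n_B=\sum_{i\in B}a_i$.

The bipartite multigraph $G_\pi$ has a vertex for each orbit and a vertex for each block of $\pi$. Each $i\in\cV$ is an edge, joining its orbit to its block. Let $\cP_L$ be the set of groupings for which $G_\pi$ is connected with $L$ excess edges, that is,
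\begin{equation}\label{eq:excess}
|\cV|-|\pi|=q-1+L\;.
\end{equation}
In these notations, the result that we start from reads as follows.

\begin{Th}[{\cite[Secs.~3.2 and 4.1]{CGL}}]\label{thm:CGL}
Let $\ell=\sum_c\|\nu_c\|+2(q-1)$. For $N\ge n$,
\[
W_C^{(N)}[\bsig,\btau]=(-1)^\ell N^{-nD-\ell}\sum_{g\ge0}p_C[\bsig,\btau;\ell+2g]\,N^{-2g}\;,
\]
where $p_C[\bsig,\btau;\ell]>0$ and
\begin{equation}\label{eq:CGL}
\sum_{g\ge0}p_C[\bsig,\btau;\ell+2g]\,x^g=\sum_{L\ge0}x^L\sum_{\pi\in\cP_L}\prod_{B\in\pi}H_{a_B}(x)\;.
\end{equation}
\end{Th}

Here $p_C[\bsig,\btau;l]$ counts the $D$-tuples of monotone factorizations of $\nu_1,\dots,\nu_D$, of total length $l$, which act transitively together with $\bsig$ and $\btau$. Formula \eqref{eq:CGL} sorts them by their orbits in each color. The ratio in \eqref{eq:intro} is the value at $x=N^{-2}$ of
\[
R(x)=\sum_{g\ge0}R_g\,x^g\;,\qquad R_g=\frac{p_C[\bsig,\btau;\ell+2g]}{p_C[\bsig,\btau;\ell]}\;.
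\]

\section{Monotone single Hurwitz numbers}\label{sec:hur}

\subsection{A recursion with positive coefficients}

\begin{Th}\label{thm:rec}
We have $H_{(1)}=1$. For $a=(a_1,\dots,a_k)$ with sum $n\ge2$,
\begin{equation}\label{eq:rec}
n^2\bigl(1-(n-1)^2x\bigr)H_a
=2(2n-3)\sum_{j:\,a_j\ge2}a_jH_{a-e_j}
+2\sum_{(I,J)}n_In_J(3n_In_J-n)\,H_{a_I}H_{a_J}\;.
\end{equation}
Here $a-e_j$ is obtained by lowering $a_j$ by one, and $(I,J)$ runs over the ordered pairs of non-empty sets with $I\sqcup J=\{1,\dots,k\}$.
\end{Th}

For $k=1$ this is the recursion of \cite{CD}.

\begin{proof}
Treat $N$ as an indeterminate. Write the Schur functions in terms of two families of power sums $p=(p_i)$ and $y=(y_i)$, and set
\[
Z=\sum_\lambda \frac{s_\lambda(p)\,s_\lambda(y)}{\prod_{\square\in\lambda}(N-\ct(\square))}\;,\qquad F=\log Z\;.
\]
Subscripts on $F$ denote derivatives in the $y_i$. For any weight that is a product over the contents of $\lambda$, such a series is a KP tau function \cite{OS,GJ}. We need only the first equation of the hierarchy:
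\begin{equation}\label{eq:KP}
F_{13}-F_{22}=\tfrac1{12}F_{1111}+\tfrac12F_{11}^2\;.
\end{equation}

On the line $y=(z,0,0,\dots)$ we have $s_\lambda(y)=z^{|\lambda|}\chi^\lambda(\mathrm{id})/|\lambda|!$. By \eqref{eq:jucys} and the exponential formula, on this line $F=\sum_{n\ge1}z^nf_n$ with
\begin{equation}\label{eq:fn}
f_n=\sum_{k\ge1}\frac1{k!}\sum_{a_1+\dots+a_k=n}N^{2-2n-k}\,H_a(N^{-2})\prod_{i=1}^k\frac{p_{a_i}}{a_i}\;.
\end{equation}

\emph{Two linear constraints.} The cut-and-join operator
\[
\Delta=\frac12\sum_{i,j\ge1}\bigl(ij\,y_{i+j}\partial_i\partial_j+(i+j)\,y_iy_j\partial_{i+j}\bigr)
\]
acts on $s_\lambda(y)$ as multiplication by $\sum_{\square\in\lambda}\ct(\square)$ \cite{Gou}. Define $E_0=\partial_1$ and $E_{j+1}=[E_j,\Delta]$. By Pieri's rule, $E_js_\lambda=\sum\ct(\square)^js_{\lambda-\square}$, where the sum is over the removable boxes. Likewise, in the variables $p$, the operators
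\[
U_0=p_1\;,\qquad U_1=[\Delta,p_1]=\sum_{j\ge1}j\,p_{j+1}\frac{\partial}{\partial p_j}
\]
add a box with weights $1$ and $\ct(\square)$. The factor $N-\ct(\square)$ cancels the weight of the removed box in $Z$, so
\begin{equation}\label{eq:ward}
(NE_j-E_{j+1})Z=U_jZ\;,\qquad j=0,1\;.
\end{equation}

We have $E_1=\sum_{j\ge1}(j+1)y_j\partial_{j+1}$. On the line $y=(z,0,\dots)$, the operators $E_1\Delta$ and $\Delta E_1$ reduce to $z\partial_1^2+6z^2\partial_3+2z^3\partial_2^2$ and $3z^2\partial_3+2z^3\partial_2^2$. Hence $E_2$ reduces to $z\partial_1^2+3z^2\partial_3$. Restrict to the line the case $j=0$ of \eqref{eq:ward} divided by $Z$, its derivative in $y_2$, and the case $j=1$ divided by $Z$:
\begin{gather*}
NF_1-2zF_2=p_1\;,\qquad NF_{12}-2zF_{22}-3F_3=0\;,\\
2NzF_2-3z^2F_3-z(F_{11}+F_1^2)=U_1F\;.
\end{gather*}

\emph{Elimination.} Fix $n\ge2$. Let $[\,\cdot\,]$ denote the component of degree $n$ in $p$, where $\deg p_i=i$, evaluated at $y=(1,0,\dots)$. This component of $F$ also has degree $n$ in $y$. Therefore $[F_1]=nf_n$, $[F_{12}]=(n-2)[F_2]$ and $[F_{13}]=(n-3)[F_3]$. The three equations above give
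\begin{gather*}
[F_2]=\tfrac12Nnf_n\;,\qquad [F_{22}]=\tfrac14N^2n(n-2)f_n-\tfrac32[F_3]\;,\\
3[F_3]=n(N^2-n+1)f_n-\sum_{b+b'=n}bb'f_bf_{b'}-U_1f_{n-1}\;.
\end{gather*}
Equation \eqref{eq:KP}, multiplied by $12$, becomes
\[
6(2n-3)[F_3]=n(n-2)\bigl(3N^2+(n-1)(n-3)\bigr)f_n+6\sum_{b+b'=n}bb'(b-1)(b'-1)f_bf_{b'}\;.
\]
Substituting the value of $[F_3]$, we obtain
\[
n^2\bigl(N^2-(n-1)^2\bigr)f_n=2(2n-3)\,U_1f_{n-1}+2\sum_{b+b'=n}bb'(3bb'-n)f_bf_{b'}\;.
\]
Now apply $\prod_ia_i\,\partial/\partial p_{a_i}$ at $p=0$ and use \eqref{eq:fn}. After division by $N^{4-2n-k}$, this is \eqref{eq:rec} with $x=N^{-2}$.
\end{proof}

\subsection{Comparison with the full cycle}

\begin{Cor}\label{cor:hur}
If $a$ has sum $n$ and largest part $m$, then
\[
T_m\preceq\widehat H_a\preceq T_n\;,\qquad\text{and}\qquad h_1(a)\ge(n-1)^2h_0(a)\;.
\]
In particular $\widehat H_{(n)}=T_n$, and for every $g$ the full cycle maximizes $h_g/h_0$ among the profiles of degree $n$.
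\end{Cor}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The coefficients on the right of \eqref{eq:rec} are positive. Divide by $n^2h_0(a)$. The identity at $x=0$ then shows that $(1-(n-1)^2x)\widehat H_a$ is a convex combination of the series $\widehat H_{a-e_j}$ and $\widehat H_{a_I}\widehat H_{a_J}$.

By induction and \eqref{eq:TT}, each of these series is $\preceq T_{n-1}$. Each is also $\succeq1$, and $\succeq T_{m-1}$ if $m\ge2$. Multiplying by $(1-(n-1)^2x)^{-1}$ and using $n\ge m$ gives the three inequalities.
\end{proof}

\section{Uniform asymptotics of the cumulant Weingarten functions}\label{sec:main}

\subsection{Main result}

We keep the notations of Sec.~\ref{sub:cum}, and set
\[
\kappa=\frac{n^3}{N^2}\;,\qquad K_n=\frac{n(n-1)(7n-8)}{12}\;,\qquad
\Omega=\sum_{(i,j)}a_ia_j\min(a_i,a_j)\;.
\]
The last sum runs over the ordered pairs of cycles $i,j\in\cV$ of the same color, including $i=j$. Note that $Dn^2\le\Omega\le Dn^3$.

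\begin{Th}\label{thm:main}
Let $D\ge1$, $N\ge n\ge2$ and $\bsig,\btau\in S_n^D$.
\begin{enumerate}
\item[(a)] For every $g\ge0$,
\[
p_C[\bsig,\btau;\ell+2g]\le(DK_n)^g\,p_C[\bsig,\btau;\ell]\;.
\]
Hence $1\le R(N^{-2})\le(1-DK_n/N^2)^{-1}$ whenever $DK_n<N^2$. For every $D$ and every even $n$, some pair $(\bsig,\btau)$ has $R_1=DK_n$.
\item[(b)] With no further restriction on $N$,
\[
R(N^{-2})\le T_n(N^{-2})^D\exp\Bigl(D\min\bigl\{\tfrac98\kappa,\sqrt{18\kappa}\bigr\}\Bigr)\le\exp\bigl(\tfrac74D\kappa\bigr)\;.
\]
If every $\nu_c$ is a full cycle, then $R=T_n^D$.
\item[(c)] We have
\[
\frac{\Omega}{16\,q^2N^2}\le R(N^{-2})-1\le\frac{200\,q\,\Omega}{N^2}\;.
\]
The lower bound always holds, and the upper bound holds whenever $200\,q\,\Omega\le N^2$.
\end{enumerate}
\end{Th}

\begin{proof}
See Sec.~\ref{sub:proof}.
\end{proof}

Let $R^*$ be the maximum of $R(N^{-2})$ over all $\bsig,\btau\in S_n^D$. The theorem determines $R^*$ on both sides of the threshold $n\asymp N^{2/3}$.

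\begin{Cor}\label{cor:main}
Consider any sequence of parameters with $N\ge n\ge2$ and $D\ge1$.
\begin{enumerate}
\item[(i)] $R^*\to1$ if and only if $Dn^3/N^2\to0$. If in addition $n\to\infty$, then $R^*-1\sim\frac7{12}Dn^3/N^2$.
\item[(ii)] If $n^3/N^2\to\infty$, then $\log R^*\sim-D\sum_{j=1}^{n-1}\log(1-j^2/N^2)$.
\item[(iii)] For a sequence of pairs $(\bsig,\btau)$ with $q$ bounded, $R(N^{-2})\to1$ if and only if $\Omega=o(N^2)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Full cycles give $\log R^*\ge D\log T_n(N^{-2})\ge Dv(n)/N^2\ge D\kappa/8$. Together with (b), this proves (ii) and the equivalence in (i).

For the asymptotics in (i), the upper bound is (a). For the lower bound, take $q=1$ and let each $\nu_c$ have two cycles, of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Formula \eqref{eq:first} below gives $R_1\sim\frac7{12}Dn^3$. Finally, (iii) follows from (c).
\end{proof}

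For $D=q=1$, point (iii) concerns the ordinary Weingarten function. It says that $W^{(N)}(\nu)$ is asymptotic to its leading term exactly when the cycle lengths of $\nu$ satisfy $\sum_{i,j}a_ia_j\min(a_i,a_j)=o(N^2)$. For cycles of bounded length this means $n=o(N)$.

In view of Cor.~\ref{cor:hur}, one might hope that $R\preceq T_n^D$ always holds. This is false, since $K_n>v(n)$ for $n\ge3$ and $DK_n$ is attained for even $n$. For instance, for $D=q=1$ and cycle type $(2,2)$, the recursion gives $(1-9x)H_{(2,2)}=10T_3+8T_2^2$, so that $R=T_2^2+xH_{(2,2)}=(1+6x)T_4$. The exponential factor in (b) therefore cannot be dropped. We do not claim that its size is optimal.

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

The proof has four steps.
\begin{itemize}
\item[-] Cor.~\ref{cor:hur} bounds the genus of each block, which leaves only genus zero weights.
\item[-] We write these weights as sums over forests.
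\item[-] Cutting edges of the forests reduces $\cP_L$ to $\cP_{L-1}$, and so eventually to the groupings of leading order.
\item[-] The three parts of the theorem then follow from inequalities on the sizes of the blocks.
\end{itemize}

\paragraph{Reduction to genus zero weights.}
For a monochromatic set $B\subset\cV$ and a grouping $\pi$, put
\[
w(B)=\frac{(2n_B+|B|-3)!}{(2n_B)!}\prod_{i\in B}2a_i(2a_i-1)\;,\qquad
w(\pi)=\prod_{B\in\pi}w(B)\;,\qquad w_0=\sum_{\pi\in\cP_0}w(\pi)\;.
\]
The Catalan numbers in \eqref{eq:h0} contribute the same factor to every grouping. Thus \eqref{eq:CGL} gives
\begin{equation}\label{eq:R}
R(x)=\frac1{w_0}\sum_{L\ge0}x^L\sum_{\pi\in\cP_L}w(\pi)\prod_{B\in\pi}\widehat H_{a_B}(x)\;.
\end{equation}

A \emph{size list} $\bb=(b_i)$ is a family of colored positive integers, taken up to reordering, whose sum in each color is $n$. A grouping $\pi$ has the size list $\bb(\pi)=(n_B)_{B\in\pi}$. For a function $\phi$ on size lists, define
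\[
\av\phi_L=\frac1{w_0}\sum_{\pi\in\cP_L}w(\pi)\,\phi(\bb(\pi))\;.
\]
Note that $\av{\,\cdot\,}_0$ is an expectation. Let $T_\bb=\prod_iT_{b_i}$ and $V(\bb)=\sum_iv(b_i)$. By Cor.~\ref{cor:hur} and \eqref{eq:TT},
\begin{equation}\label{eq:RT}
R\preceq\sum_{L\ge0}x^L\av{T_\bb}_L\;,\qquad T_\bb\preceq\frac1{1-V(\bb)x}\;,\qquad T_\bb\preceq T_n^D\;.
\end{equation}

\paragraph{Forests.}
For a tree $t$ with monochromatic vertex set $B\subset\cV$, set
\[
\omega(t)=\frac1{2n_B}\prod_{i\in B}2a_i\,(2a_i-1)^{\overline{\deg_t(i)}}\;.
\]

\begin{Lem}\label{lem:tree}
We have $w(B)=\sum_t\omega(t)$, where $t$ runs over all trees on $B$.
\end{Lem}

\begin{proof}
Both sides equal $1$ if $|B|=1$. Let $k=|B|\ge2$. The number of trees with degrees $d_i+1$ is $(k-2)!/\prod_id_i!$. Also $(2a_i-1)^{\overline{d_i+1}}=(2a_i-1)(2a_i)^{\overline{d_i}}$. The multinomial theorem for rising factorials then gives
\[
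\sum_t\omega(t)=\frac{(2n_B)^{\overline{k-2}}}{2n_B}\prod_{i\in B}2a_i(2a_i-1)=w(B)\;.\qedhere
\]
\end{proof}

Let $t,t'$ be trees on disjoint sets $I,J$ of the same color, and put $u_i=2a_i-1+\deg(i)$. Joining $i\in I$ to $j\in J$ produces a tree of weight
\begin{equation}\label{eq:join}
\frac{2n_In_J}{n_I+n_J}\,u_iu_j\;\omega(t)\,\omega(t')\;.
\end{equation}
Write $\alpha_I=2n_I-1$ and $\beta_I=|I|-1$. We have $a_i\le n_I-\beta_I$ and $\deg(i)\le\beta_I$, and the degrees in $t$ sum to $2\beta_I$. Hence
\begin{equation}\label{eq:u}
a_i\le u_i\le\alpha_I-\beta_I\;,\qquad \sum_{i\in I}u_i=\alpha_I+\beta_I\le3n_I\;.
\end{equation}

Let $\cF_L$ be the set of forests on $\cV$ whose components form a grouping in $\cP_L$. Give each forest the product of the weights of its trees. By Lemma~\ref{lem:tree}, a weighted sum over $\cP_L$ is a weighted sum over $\cF_L$. Sending each cycle to its orbit maps a forest $f$ to a multigraph $\bar f$ on the $q$ orbits. By \eqref{eq:excess}, a forest with monochromatic trees belongs to $\cF_L$ exactly when $\bar f$ is connected and has $q-1+L$ edges.

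\paragraph{Removing one excess edge.}
We use the two kernels
\[
r(b,b')=\frac{2bb'(2b-1)(2b'-1)}{b+b'}\;,\qquad \tilde r(b,b')=\frac{18\,b^2b'^2}{b+b'}\;.
\]
The first is the value of $w$ on a pair of cycles of lengths $b$ and $b'$. Define
\[
(Q\phi)(\bb)=\sum_{\{i,j\}}r(b_i,b_j)\,\phi(\bb^{ij})\;.
\]
The sum is over the unordered pairs of distinct indices of the same color, and $\bb^{ij}$ is obtained by replacing $b_i$ and $b_j$ with their sum. Define $\widetilde Q$ in the same way from $\tilde r$.

\begin{Lem}\label{lem:split}
Let $B$ be monochromatic and let $i\ne j$ belong to $B$. Then
\[
w(B)\le\sum_{\substack{I\sqcup J=B\\ i\in I,\ j\in J}}r(n_I,n_J)\,w(I)\,w(J)\;.
\]
\end{Lem}

\begin{proof}
In a tree on $B$, delete the first edge of the path from $i$ to $j$. This leaves a tree on a set $I\ni i$ and a tree on a set $J\ni j$. The deleted edge joined $i$ to a vertex of $J$, and every choice of these data occurs exactly once. By \eqref{eq:join} and \eqref{eq:u},
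\[
w(B)\le\sum_{I,J}\frac{2n_In_J}{n_B}\,(\alpha_I-\beta_I)(\alpha_J+\beta_J)\,w(I)\,w(J)\;.
\]
Deleting the last edge of the path instead gives the same bound with $(\alpha_I+\beta_I)(\alpha_J-\beta_J)$. The mean of the two products is $\alpha_I\alpha_J-\beta_I\beta_J\le\alpha_I\alpha_J$.
\end{proof}

\begin{Prop}\label{prop:cut}
For $L\ge1$ and $\phi\ge0$,
\[
\av\phi_L\le\av{Q\phi}_{L-1}\qquad\text{and}\qquad L\,\av\phi_L\le\av{\widetilde Q\phi}_{L-1}\;.
\]
\end{Prop}

\begin{proof}
For each $\pi\in\cP_L$, fix a circuit of $G_\pi$ and a block $B$ on it. Let $i\neq j$ be the two edges of the circuit at $B$. Split $B$ into $I\ni i$ and $J\ni j$ in any way. The vertices $I$ and $J$ remain joined by the rest of the circuit, so the new grouping $\pi'$ lies in $\cP_{L-1}$. Apply Lemma~\ref{lem:split} to $B$ and sum over $\pi$. A pair $(\pi',\{I,J\})$ determines $\pi$, so it appears at most once. This proves the first inequality.

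Now let $f\in\cF_L$. Its $L$ edges outside a spanning tree of $\bar f$ can each be deleted to give a forest in $\cF_{L-1}$. Hence $L\av\phi_L$ is at most the corresponding sum over all ways of adding an edge to a forest in $\cF_{L-1}$. By \eqref{eq:join} and \eqref{eq:u}, the edges between two given trees, on $I$ and $J$, multiply the weight by a total of at most
\[
\frac{2n_In_J}{n_I+n_J}\cdot3n_I\cdot3n_J=\tilde r(n_I,n_J)\;.\qedhere
\]
\end{proof}

\paragraph{Proof of (a).}
For positive integers $b_i$ with sum $n$, we have
\begin{equation}\label{eq:cubic}
\sum_{i<j}b_ib_j(b_i+b_j)=\sum_ib_i\cdot b_i(n-b_i)\le\frac{n^3}4\;.
\end{equation}

\begin{Lem}\label{lem:K}
On every size list, $V+Q1\le DK_n$.
\end{Lem}

\begin{proof}
Both terms are sums over the colors, so we may take $D=1$. Expanding $v(\sum_ib_i)$ gives
\[
v(n)-V=\sum_{i<j}b_ib_j(b_i+b_j-1)+2\sum_{i<j<k}b_ib_jb_k\;.
\]
For $b+b'\le n$ we have $(2b-1)(2b'-1)\le(b+b'-1)^2$ and $\frac{b+b'-1}{b+b'}\le\frac{n-1}n$. Therefore
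\[
r(b,b')\le2\,\frac{n-1}n\,bb'(b+b'-1)\le2\Bigl(\frac{n-1}n\Bigr)^2bb'(b+b')\;.
\]
The first bound gives $Q1\le2\frac{n-1}n(v(n)-V)$. The second, with \eqref{eq:cubic}, gives $Q1\le n(n-1)^2/2$. Combining them,
\[
V+Q1\le v(n)+\frac{n-2}{2(n-1)}\,Q1\le v(n)+\frac{n(n-1)(n-2)}4=K_n\;.\qedhere
\]
\end{proof}

Let $P_g=\sum_{L=0}^gQ^L(V^{g-L})$. By \eqref{eq:RT} and the first inequality of Prop.~\ref{prop:cut},
\[
R_g\le\sum_{L=0}^g\av{V^{g-L}}_L\le\av{P_g}_0\;.
\]
We have $P_0=1$ and $P_g=V^g+QP_{g-1}$. If $P_{g-1}\le(DK_n)^{g-1}$ on all size lists, then Lemma~\ref{lem:K} gives
\[
P_g\le(DK_n)^{g-1}(V+Q1)\le(DK_n)^g\;.
\]
Hence $R_g\le(DK_n)^g$ for all $g$.

It remains to prove sharpness. Any permutations $\nu_c$ occur with $q=1$: take $\tau_c$ to be a full cycle and $\sigma_c=\nu_c\tau_c$. When $q=1$, the only grouping in $\cP_0$ consists of singletons, and the groupings in $\cP_1$ consist of one pair and singletons. So \eqref{eq:R} gives
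\begin{equation}\label{eq:first}
R_1=\sum_{i\in\cV}v(a_i)+\sum_{\{i,j\}}r(a_i,a_j)\qquad(q=1)\;,
\end{equation}
with the second sum over pairs of distinct cycles of the same color. If $n=2m$ and each $\nu_c$ has type $(m,m)$, this equals $D\,m(2m-1)(7m-4)/3=DK_n$.

\paragraph{Proof of (b).}
Let $x=N^{-2}$. By \eqref{eq:RT} and the second inequality of Prop.~\ref{prop:cut},
\[
R(x)\le T_n(x)^D\sum_{L\ge0}x^L\av1_L\le T_n(x)^D\,\av{e^{x\widetilde Q}1}_0\;.
\]
We bound $e^{x\widetilde Q}1$ in two ways.

First, $\tilde r(b,b')\le\frac92bb'(b+b')$. So \eqref{eq:cubic} gives $\widetilde Q1\le\frac98Dn^3$ on every size list, and $e^{x\widetilde Q}1\le\exp(\frac98D\kappa)$.

Second, fix $\bb$ and consider the forests $f$ on its index set whose trees are monochromatic. Give $f$ the weight
\[
\prod_{\{i,j\}\in f}18\,b_ib_j\prod_{C}\frac{\prod_{i\in C}b_i}{b_C}\;,\qquad b_C=\sum_{i\in C}b_i\;,
\]
where $C$ runs over the components of $f$. The empty forest has weight $1$. Adding an edge between two components $C$ and $C'$, in all possible ways, multiplies the weight by $\tilde r(b_C,b_{C'})$. Hence $(\widetilde Q^L1)(\bb)/L!$ is the total weight of the forests with $L$ edges.

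Root each tree at its first index. Since $b_C\ge b_{\mathrm{root}}$, the weight of $f$ is at most $\prod18\,b_i^2\,b_{\mathrm{parent}(i)}$, the product being over the non-roots $i$. We now let each index either be a root or choose any parent of its own color. Using $1+s^2\le e^s$ for $s\ge0$, we get
\[
(e^{x\widetilde Q}1)(\bb)\le\prod_i\bigl(1+18\,x\,n\,b_i^2\bigr)\le\exp\Bigl(\sqrt{18xn}\sum_ib_i\Bigr)=\exp\bigl(D\sqrt{18\kappa}\bigr)\;.
\]
This proves the first inequality of (b).

For the second one, $n\le N$ and the convexity of $s\mapsto-\log(1-s)$ give
\[
\log T_n(N^{-2})\le-\frac{n^2}{N^2}\sum_{j=1}^{n-1}\log\Bigl(1-\frac{j^2}{n^2}\Bigr)\le-\kappa\int_0^1\log(1-s^2)\,ds=(2-2\log2)\,\kappa\;,
\]
and $2-2\log2+\frac98<\frac74$. Finally, if every $\nu_c$ is a full cycle, there is only one grouping and $R=\widehat H_{(n)}^D=T_n^D$.

\paragraph{Proof of the upper bound in (c).}
Define $\Omega(\bb)$ for a size list by the same formula as $\Omega$. If $m_c(s)$ is the sum of the entries of color $c$ that are at least $s$, then
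\[
\Omega(\bb)=\sum_{c=1}^D\int_0^\infty m_c(s)^2\,ds\;.
\]
We also have $V\le\frac13\Omega(\bb)$. Since $\tilde r(b,b')\le18\,bb'\min(b,b')$, we have $\widetilde Q1\le9\,\Omega(\bb)$.

Let $\pi\in\cP_L$. By \eqref{eq:excess}, each block $B$ has at most $k=q+L\le q(L+1)$ cycles. So the cycles of $B$ of length at least $n_B/(2k)$ carry at least half of $n_B$. It follows that $m_c(s)$ for $\bb(\pi)$ is at most twice $m_c(s/2k)$ for the list of cycle lengths. Integrating,
\begin{equation}\label{eq:Om}
\Omega(\bb(\pi))\le8q(L+1)\,\Omega\qquad(\pi\in\cP_L)\;.
\end{equation}
Prop.~\ref{prop:cut} and \eqref{eq:Om} give
\[
L\av1_L\le\av{\widetilde Q1}_{L-1}\le72\,qL\,\Omega\,\av1_{L-1}\;,\qquad\text{hence}\qquad\av1_L\le(72\,q\,\Omega)^L\;.
\]

Let $x_0=1/(200\,q\,\Omega)$. Then $n^2x_0\le\frac12$, so for $\pi\in\cP_L$,
\[
T_{\bb(\pi)}(x_0)\le e^{2x_0V(\bb(\pi))}\le e^{2(L+1)/75}\le1.03^{L+1}\;.
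\]
By \eqref{eq:RT}, $R(x_0)\le\sum_{L\ge0}0.36^L\cdot1.03^{L+1}<2$. The series $R-1$ has non-negative coefficients and no constant term. Hence $R(x)-1\le x/x_0$ for $0\le x\le x_0$, as required.

\paragraph{Proof of the lower bound in (c).}
It suffices to show that $R_1\ge\Omega/(16q^2)$. For $\pi\in\cP_0$, let
\[
X(\pi)=\sum_{\{i,j\}}a_ia_j\min(a_i,a_j)\;,\qquad Y(\pi)=\sum_{B\in\pi}\frac{h_1(a_B)}{h_0(a_B)}\;,
\]
where $\{i,j\}$ runs over the pairs of cycles of the same color lying in different blocks.

Adding such an edge $\{i,j\}$ to a forest of $\cF_0$ gives a forest of $\cF_1$. By \eqref{eq:join} and \eqref{eq:u}, this multiplies the weight by at least $a_ia_j\min(a_i,a_j)$. A forest of $\cF_1$ has $q$ edges, so it is obtained at most $q$ times. Thus \eqref{eq:R} gives
\begin{equation}\label{eq:low}
R_1\ge\frac1{w_0}\sum_{\pi\in\cP_0}w(\pi)\Bigl(\frac{X(\pi)}q+Y(\pi)\Bigr)\;.
\end{equation}

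Fix $\pi\in\cP_0$ and sort the pairs $(i,j)$ that define $\Omega$.
\begin{itemize}
\item[-] The pairs in different blocks contribute $2X(\pi)$.
\item[-] The blocks with $n_B=1$ contribute at most $Dn\le\Omega/2$ in total.
\item[-] A block with $n_B\ge2$ and longest cycle length $m$ has at most $q$ cycles, so it contributes at most $q^2m^3$. By Cor.~\ref{cor:hur}, $h_1(a_B)/h_0(a_B)\ge\max\{1,v(m)\}\ge m^3/8$.
\end{itemize}
Therefore
\[
\frac\Omega2\le2X(\pi)+8q^2Y(\pi)\le8q^2\Bigl(\frac{X(\pi)}q+Y(\pi)\Bigr)\;.
\]
Inserting this in \eqref{eq:low} gives $R_1\ge\Omega/(16q^2)$, and Thm.~\ref{thm:main} is proved. \qed

\end{document}
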